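\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{claim}{}[lemma]
\setlist{noitemsep}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{On graphs with no induced $P_\ell$ or $K_t-e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chromatic number of graphs that exclude a path and $K_t-e$ as induced subgraphs, and obtain three results.
\begin{enumerate}[label=($\alph*$)]
\item Every $(P_5,K_5-e)$-free graph $G$ satisfies $\chi(G)\le\max\{5,\omega(G)\}$. This improves the bound $\max\{7,\omega(G)\}$ of Char and Karthick, and is best possible for every clique number at least $3$.
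\item For a forest $F$ and $t\ge4$, the class of $(F,K_t-e)$-free graphs is near optimal colorable if and only if every component of $F$ is a path on at most eight vertices. This completely solves a problem of Ju and Huang.
\item For all $\ell$ and $t$ there is a constant $c$ such that every $(P_\ell,K_t-e)$-free graph $G$ satisfies $\chi(G)\le\omega(G)+c$. The case $t=4$ answers a question of Lan and Wang.
\end{enumerate}
\end{abstract}

\noindent{\bf Keywords}: Chromatic number; Clique number; Near optimal colorability; Induced paths.

\section{Introduction}

Graphs are finite and simple. We write $P_t$, $C_t$ and $K_t$ for the path, the cycle and the complete graph on $t$ vertices, $K_t-e$ for $K_t$ minus one edge, $G_1+G_2$ for a disjoint union, and $rG$ for $r$ disjoint copies of $G$. A graph \emph{contains} $H$ if it has an induced copy of $H$, and is \emph{$(H_1,\dots,H_r)$-free} if it contains no $H_i$. The chromatic number and the clique number of $G$ are $\chi(G)$ and $\omega(G)$.

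Gy\'arf\'as \cite{Gy} proved that the chromatic number of a $P_\ell$-free graph is bounded by a function of its clique number. If $K_t-e$ is excluded as well, then a linear function suffices \cite{LLWZ}; see \cite{NO} for a wide generalization. Ju and Huang \cite{JH1} call a class \emph{near optimal colorable} if, for some constant $c$, all its members satisfy $\chi\le\max\{c,\omega\}$. Their study of classes with two forbidden induced subgraphs left the following open.

\begin{problem}[\cite{JH1}]\label{p1}
For which forests $F$ and integers $t\ge4$ is the class of $(F,K_t-e)$-free graphs near optimal colorable?
\end{problem}

We briefly survey what is known.
\begin{itemize}[leftmargin=0.4cm]
\item Char and Karthick \cite{CK} proved that $(P_5,K_5-e)$-free graphs satisfy $\chi\le\max\{7,\omega\}$. They gave examples with $\omega=4$ and $\chi=5$, and left the optimal bound open for $\omega\in\{4,5,6\}$.
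\item For $t=4$, the answer is positive when $F$ is $P_6$ \cite{GHJM}, $P_2+P_4$ \cite{AKH}, or one of $P_1+2P_2$, $2P_1+P_3$ and $3P_1+P_2$ \cite{ACK}.
\item For every $t$, Ju and Huang \cite{JH2} showed that the answer is negative if $F$ contains $K_{1,3}$, and positive if $F$ is $P_5$, $P_2+P_3$ or $rP_1+P_2$. Zhao and Zhuang \cite{ZZ} recently added $P_1+P_5$, and Wu and Yang \cite{WY} added $P_2+P_4$.
\item Lan and Wang \cite{LW} proved that $(P_7,K_4-e)$-free graphs satisfy $\chi\le\omega+3$, and asked about longer paths.
\end{itemize}

\begin{problem}[\cite{LW}]\label{p2}
Is $\chi-\omega$ bounded on the class of $(P_\ell,K_4-e)$-free graphs for every $\ell\ge8$?
\end{problem}

Our first theorem replaces the constant of Char and Karthick by the optimal one.

\begin{theorem}\label{main1}
Every $(P_5,K_5-e)$-free graph $G$ satisfies $\chi(G)\le\max\{5,\omega(G)\}$.
\end{theorem}

\begin{cor}
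For every $k\ge3$, the largest chromatic number of a $(P_5,K_5-e)$-free graph with clique number $k$ is $\max\{5,k\}$.
\end{cor}
\begin{proof}
Only examples are needed. For $k=3$, take a $5$-chromatic $(P_5,K_4)$-free graph from \cite{ELMM}. For $k=4$, take the line graph $L(K_5)$: it is $(K_5-e)$-free, and has ten vertices and no stable set of size three. For $k\ge5$, take $K_k$.
\end{proof}

For longer paths there is exactly one obstruction to near optimal colorability. Let $n\ge3$ and $[n]=\{1,\dots,n\}$. The graph $\T_n$ has a vertex $y_\tau$ for each word $\tau$ over $[n]$ with $1\le|\tau|\le n$, and a vertex $z_\sigma$ for each word $\sigma$ of length $n$. For each word $\tau$ with $0\le|\tau|<n$, the set $\{y_{\tau1},\dots,y_{\tau n}\}$ is a clique; $z_\sigma$ is adjacent to $y_\tau$ whenever $\tau$ is a nonempty prefix of $\sigma$; and there are no other edges. Lemma~\ref{Tn} shows that $\T_n$ is $(P_9,K_4-e)$-free, contains $nP_8$, and has $\chi(\T_n)>\omega(\T_n)=n$.

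\begin{theorem}\label{main2}
Let $\ell,t\ge4$ and $n\ge3$. There are constants $c_1=c_1(\ell,t)$ and $c_2=c_2(\ell,t,n)$ such that the following hold for every $(P_\ell,K_t-e)$-free graph $G$.
\begin{enumerate}[label=(\alph*)]
\item $\chi(G)\le\omega(G)+c_1$.
\item If $G$ is $\T_n$-free, then $\chi(G)\le\max\{c_2,\omega(G)\}$.
\end{enumerate}
\end{theorem}

Part (a) answers Problem~\ref{p2}. By part (b), a hereditary class of $(P_\ell,K_t-e)$-free graphs is near optimal colorable if and only if it excludes some $\T_n$. This settles Problem~\ref{p1}.

\begin{cor}\label{class}
Let $F$ be a forest and $t\ge4$. The class of $(F,K_t-e)$-free graphs is near optimal colorable if and only if every component of $F$ is a path on at most eight vertices.
\end{cor}
\begin{proof}
If every component of $F$ is such a path, then $P_\ell$ and $\T_n$ contain $F$ for large $\ell$ and $n$, and Theorem~\ref{main2}(b) applies. Otherwise $F$ contains $P_9$ or $K_{1,3}$. In the first case the class includes every $\T_n$. The second case is the negative result of \cite{JH2} quoted above.
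\end{proof}

\noindent{\bf Algorithmic aspects}. In a near optimal colorable class, computing the chromatic number reduces in polynomial time to testing $k$-colorability for boundedly many fixed $k$ \cite{JH1}. For fixed $k$ and $r$, this test is polynomial for $rP_3$-free graphs \cite{CHS} and for $(P_5+rP_1)$-free graphs \cite{CGKP}. By Corollary~\ref{class}, the chromatic number can therefore be computed in polynomial time for $(rP_3,K_t-e)$-free graphs and for $(P_5+rP_1,K_t-e)$-free graphs, for all fixed $r$ and $t$.

\smallskip
Section~\ref{prelim} collects preliminaries. Sections~\ref{five} and~\ref{long} are independent of each other, and prepare the proofs of Theorems~\ref{main1} and~\ref{main2} respectively. Both proofs are completed in Section~\ref{final}. We do not optimize the constants in Theorem~\ref{main2}.

\section{Notation, terminology and preliminaries}\label{prelim}

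We write $u\sim v$ if $u$ and $v$ are adjacent, and $N[v]=N(v)\cup\{v\}$. We identify a vertex set with the subgraph it induces, and $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) if all (no) edges between them are present. A \emph{clique cut-set} of a connected graph is a clique whose deletion disconnects it. A set is \emph{sparse} if it induces a graph of maximum degree at most one. A set $M$ is \emph{homogeneous} if it is complete to $N(M)$. In this paper a \emph{module} is a connected homogeneous set $M\ne V(G)$ with $|M|\ge2$, and a \emph{twin pair} is a module of size two. In a coloring, $X\mapsto a$ means that $X$ receives color $a$, and $X\mapsto\{a,b\}$ means that $X$ is properly colored with $a$ and $b$.

The following observations are immediate. The first three concern $(K_5-e)$-free graphs.
\begin{enumerate}[label=(O\arabic*)]
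\item The common neighborhood of two adjacent vertices is $P_3$-free.
\item The common neighborhood of two nonadjacent vertices is triangle-free. Hence the union of four nonempty, pairwise complete sets is a clique.
\item If $\omega\le4$, then a triangle has at most one common neighbor, and the common neighborhood of two adjacent vertices is sparse.
\item In a $(K_t-e)$-free graph, a vertex outside a maximal clique has at most $t-3$ neighbors in it. Hence distinct maximal cliques share at most $t-3$ vertices.
\end{enumerate}

We use Hall's theorem and four further known results.

\begin{known}[\cite{ELMM}]\label{kA}
Every $(P_5,K_4)$-free graph is $5$-colorable.
\end{known}
\begin{known}[\cite{Ge}]\label{kB}
Every $(P_5,K_4-e)$-free graph satisfies $\chi\le\max\{3,\omega\}$.
\end{known}
\begin{known}[{\cite[Theorem 1(a) and Section 3.2]{CK}}]\label{kC}
Let $G$ be a connected $(P_5,K_5-e)$-free graph that has no clique cut-set and is not the complement of a bipartite graph.
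\begin{enumerate}[label=(\alph*)]
\item If $\omega(G)\ge5$, then $\chi(G)\le6$.
\item If $G$ has a $K_5$ and two further vertices whose neighborhoods in this $K_5$ are distinct intersecting pairs, then $\chi(G)\le5$.
\end{enumerate}
\end{known}
The seven vertices in (b) induce one of the graphs called $F_2$ and $F_3$ in \cite{CK}.

\begin{known}[\cite{GRS}]\label{kD}
For all $\ell$ and $r$ there is $N$ such that every $P_\ell$-free graph with a (not necessarily induced) path on $N$ vertices has $K_{r,r}$ as a subgraph.
\end{known}

\begin{lemma}\label{tri}
Let $X,Y,Z$ be disjoint stable sets, any two of which induce a $2K_2$-free graph. Suppose that every triple in $X\times Y\times Z$ spans zero or two edges. Then one of the three sets has no vertex with neighbors in both of the others.
\end{lemma}
\begin{proof}
We may assume that the sets are nonempty. By parity, two vertices of one set have equal or complementary neighborhoods in the union of the other two. If two vertices of $X$ have complementary neighborhoods, then, as there is no $2K_2$, each vertex of $X$ is complete or anticomplete to $Y$, and likewise to $Z$. So, after renaming the sets, all vertices of $Y$ have the same neighborhood, and so do all vertices of $Z$. If $Y$ is complete to $Z$, then $X$ is as required. Otherwise $Y$ is anticomplete to $Z$, and $Y$ is as required.
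\end{proof}

\section{$(P_5,K_5-e)$-free graphs with $\omega\in\{4,5\}$}\label{five}

Call a $(P_5,K_5-e)$-free graph \emph{critical} if its clique number is $4$ or $5$, it is not $5$-colorable, and all its proper induced subgraphs are $5$-colorable. We show that no critical graph exists.

Throughout this section, $G$ is critical. Thus $G$ is connected, has no clique cut-set, is not the complement of a bipartite graph, and has minimum degree at least $5$. No two nonadjacent vertices have nested neighborhoods. By Theorem~\ref{kB}, $\chi(N(v))\le\omega(G)-1$ for every vertex $v$, so no vertex is adjacent to all the others.

\subsection{Properties of critical graphs}

\begin{lemma}\label{mod}
Every module $M$ is a $K_2$ or a $C_5$. In the latter case $N(M)$ is stable.
\end{lemma}
\begin{proof}
The set $N(M)$ is not a clique, since otherwise $G$ has a clique cut-set or a vertex adjacent to all others. So $M$ is triangle-free by (O2), and $\chi(M)\le3$ by Theorem~\ref{kB}. If $\chi(M-v)=\chi(M)$ for some $v\in M$, we can $5$-color $G-v$ and recolor $M$ with the colors used on $M-v$. Hence $M$ is vertex-critical, so it is $K_2$ or an odd cycle, which must be $C_5$. The last assertion follows from (O1).
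\end{proof}

\begin{lemma}\label{lam}
Let $M$ be a module such that $S=N(M)$ is stable. Let $V'=V(G)\sm(M\cup S)$, and let $\mu(v)=S\sm N(v)$ for $v\in V'$.
\begin{enumerate}[label=(\roman*)]
\item For $u,v\in V'$, the sets $\mu(u),\mu(v)$ are nested if $u\not\sim v$, and equal or disjoint if $u\sim v$.
\item For $s\in S$, each component of $V'\sm N(s)$ is homogeneous.
\item $M$ is a $C_5$, $S=\{s_1,s_2,s_3\}$, and $V'$ has a triangle $v_1v_2v_3$ with $\mu(v_i)=\{s_i\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m\in M$. If (i) fails, then up to exchanging $u$ and $v$ there are $s,s'\in S$ such that $u\,s\,m\,s'\,v$ or $s'\,m\,s\,u\,v$ is a $P_5$. By (i), $\mu$ is constant on each component of $V'\sm N(s)$. If $uv$ is an edge of such a component and $w\in V'\cap N(s)$ is adjacent to $u$ but not to $v$, then $m\,s\,w\,u\,v$ is a $P_5$. This proves (ii).

The minimum degree gives $|S|\ge3$, and $|S|\ge4$ if $M$ is a $K_2$. For distinct $s,s'\in S$ we have $N(s')\not\subseteq N(s)$, so some $\mu(v)$ contains $s$ but not $s'$. The sets $\mu(v)$ containing $s$ form a chain by (i), so one of them, say $\mu(v_s)$, equals $\{s\}$. The vertices $v_s$ are pairwise adjacent by (i). If $|S|\ge4$, then four of them and one of the corresponding vertices of $S$ induce a $K_5-e$. This proves (iii).
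\end{proof}

Following the approach of \cite{CK}, we classify vertices by their neighbors in a clique. Let $K=\{1,\dots,\omega(G)\}$ be any maximum clique, and let $H=G-K$. For $v\in H$ let $T(v)=N(v)\cap K$. By (O4), $H$ is partitioned into the sets
\[L=\{v:T(v)=\es\},\qquad A_i=\{v:T(v)=\{i\}\},\qquad B_{ij}=\{v:T(v)=\{i,j\}\}.\]
Let $A=\bigcup A_i$ and $B=\bigcup B_{ij}$. Each vertex of $K$ has at least $6-\omega(G)$ neighbors in $H$. Unless stated otherwise, the vertex $i\in K$ receives color $i$.

\begin{lemma}
Let $ab$ be an edge of $H$, and let $c\in H$ with $T(c)\not\subseteq T(a)\cup T(b)$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $c$ is adjacent to exactly one of $a,b$, then $T(a)\cup T(b)\cup T(c)=K$.
\item If $c$ is adjacent to neither, then $T(a)\triangle T(b)\subseteq T(c)$.
\end{enumerate}
Moreover:
\begin{enumerate}[label=\textup{(T\arabic*)},start=3]
\item If $i\in K$, and $X\subseteq N(i)$ and $Y\subseteq H\sm N(i)$ are stable, then $X\cup Y$ is $2K_2$-free.
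\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in T(c)\sm(T(a)\cup T(b))$. If (T1) or (T2) fails, then up to exchanging $a$ and $b$ there is $j\in K$ such that $a\,b\,c\,i\,j$ or $a\,b\,j\,i\,c$, respectively, is a $P_5$. In (T3), a $2K_2$ together with $i$ induces a $P_5$.
\end{proof}

We write ``by (T)'' when (T1) and (T2) together force $c$ to be adjacent to both $a$ and $b$. By (T1), the components of $L$ are homogeneous. If $L=\es$, then so are the components of each $A_i$.

\subsection{Critical graphs with $\omega=5$}

\begin{theorem}\label{w5}
No critical graph has clique number $5$.
\end{theorem}
\begin{proof}
By Theorem~\ref{kC}(b), we may assume that $B=B_{12}\cup B_{34}$. The sets $U=A_1\cup A_2\cup B_{12}$, $W=A_3\cup A_4\cup B_{34}$ and $A_5$ are nonempty. A component $D$ of $L$ has a neighbor in one of them. Repeated use of (T) then shows that $D,U,W,A_5$ are pairwise complete, so $N(D)$ is a clique cut-set by (O2). Hence $L=\es$.

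Suppose that $a\in A_1$ and $e\in A_5$ are adjacent. By (T), every such edge is complete to $A_2\cup B_{12}\cup W$. For any $w\in W$, the edge $aw$ is complete to $A_2\cup B_{12}\cup A_5$ and the edge $ew$ is complete to $A_1$, again by (T). It follows that the nonempty sets $A_1$, $A_2\cup B_{12}$, $W$, $A_5$ are pairwise complete. Then $H$ is a clique by (O2), a contradiction. So $A_1$ is anticomplete to $A_5$. By (T), any edge from $A_1$ to $H\sm A_1$ would now be complete to $A_5$, so there is none. Since $1$ is not a cut-vertex, $A_1=\es$. Likewise $A_2=A_3=A_4=\es$.

Thus $H=B_{12}\cup B_{34}\cup A_5$. The components of these three sets are homogeneous by (T1). By Lemma~\ref{mod} and (O1), each is a $K_1$, a $K_2$, or a $C_5$ inside $A_5$. Mark one vertex in each $K_2$-component. The three sets of marked vertices satisfy the hypotheses of Lemma~\ref{tri}, by (T2), (T3) and the absence of a $K_6$. By symmetry, the set given by that lemma lies in $A_5$ or in $B_{12}$. Color the vertices outside the $C_5$-components by the corresponding row below, where each entry has the form ``unmarked; marked''.
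\[
\begin{array}{c|ccc}
 & B_{12}&B_{34}&A_5\\\hline
A_5 & 5;\ 3 & 1;\ 2 & 4;\ 2\text{ or }3\\
B_{12} & 3;\ 4\text{ or }5 & 1;\ 5 & 2;\ 4
\end{array}
\]
By Lemma~\ref{tri}, one of the two offered colors is always available.

Let $M$ be a $C_5$-component of $A_5$. By Lemma~\ref{lam}(iii), $N(M)=\{5,s,s'\}$, and some vertex outside $N[5]$, hence in $B$, is adjacent to $s$ and $s'$. As $N(M)$ is stable, $s$ and $s'$ are $K_1$-components of $B_{12}$ or $B_{34}$. So they lie in the same one of these sets and have the same color. Three colors remain for $M$. Hence $G$ is $5$-colorable, a contradiction.
\end{proof}

\subsection{Critical graphs with $\omega=4$ that contain a module}

In the rest of Section~\ref{five} we assume that $\omega(G)=4$. Then every neighborhood is $3$-colorable, and every $B_{ij}$ is sparse.

\begin{lemma}\label{nostable}
No module has a stable neighborhood. Hence every module is a twin pair lying in a $K_4$.
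\end{lemma}
\begin{proof}
Suppose otherwise, and use the notation of Lemma~\ref{lam}. By (i), at most one $2$-subset of $S$ is a value of $\mu$, and we may assume that it avoids $s_3$. So on each component of $V'\sm N(s_3)$, the value of $\mu$ is $\{s_3\}$ or $S$. In the first case the component is complete to the induced path $s_1v_2v_1$, so it is a single vertex by (O1). Color $S\mapsto5$ and $N(s_3)\mapsto\{1,2,3\}$. Give the $K_1$-components of $V'\sm N(s_3)$ color $4$, and the $K_2$-components colors $4$ and $5$.

It remains to color the $C_5$-components. Let $M'$ be one of them, and let $\mu'$ be the map of Lemma~\ref{lam} for $M'$. Since $\mu=S$ on $M'$, the set $N(M')$ is complete to $S$ by (i). In particular no $v_i$ lies in $M'\cup N(M')$. If $t\in N(M')$ were nonadjacent to both $v_i$ and $v_j$, then $v_i,v_j$ would lie in a homogeneous set avoiding $s_i$, by (ii) for $M'$. This is impossible, as $s_i$ is adjacent to just one of them. So each of the three vertices of $N(M')$ is complete to a triangle $v_iv_js_k$ with $\{i,j,k\}=\{1,2,3\}$. By (O3), $N(M')=\{t_1,t_2,t_3\}$, where $t_k$ is the unique common neighbor of $v_iv_js_k$, and $\mu'(v_k)=\{t_k\}$. Note that $t_1,t_2,t_3$ do not depend on $M'$.

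By (i) and the symmetry between the indices $1$ and $2$, we may assume that $\{t_2,t_3\}$ is not a value of $\mu'$. If $g\in N(s_3)$ is adjacent to $t_1$ but not to $t_3$, then $\mu'(g)=\{t_3\}$. By (i), $g$ is then a second common neighbor of $v_1v_2s_3$, which is impossible. So we can give $t_1$ the color of $t_3$. Now three colors are available for every $M'$, a contradiction.
\end{proof}

\begin{lemma}\label{twotwins}
No $K_4$ is the union of two twin pairs.
\end{lemma}
\begin{proof}
Suppose that $\{1,2\}$ and $\{3,4\}$ are twin pairs. Then $H=U\cup W\cup L$, where $U=B_{12}$ and $W=B_{34}$, and each component of $L$ is a $K_1$ or a $K_2$. The coloring $U\mapsto\{3,4\}$, $W\mapsto\{1,2\}$ does not extend to $L$. So $L$ has a $K_2$-component $D$ such that $U^+=U\cap N(D)$ and $W^+=W\cap N(D)$ both have at least two vertices. The set $N(D)$ is sparse by (O3). By (T2), for each $d\in L$,
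\begin{equation}\label{cross}
U\cap N(d)\text{ is complete to }W\sm N(d),\quad\text{and}\quad W\cap N(d)\text{ is complete to }U\sm N(d).
\end{equation}

\begin{claim}\label{Lcomplete}
$L$ is complete to $N(D)$.
\end{claim}
\noindent{\it Proof of \ref{Lcomplete}}. Let $d\in D$ and $d'\in L\sm D$. Suppose first that $d'$ is anticomplete to $N(D)$. By symmetry it has a neighbor $u'\in U\sm U^+$. Choose $u\in U^+$ nonadjacent to $u'$, and $w\in W^+$ nonadjacent to $u$. By \eqref{cross}, $d'\,u'\,w\,d\,u$ is a $P_5$.

Suppose next that $d'$ has both a neighbor and a nonneighbor in $N(D)$. By \eqref{cross} and the sparseness of $N(D)$, it has a neighbor $u_1$ and a nonneighbor $u_0$ in $U^+$, and a neighbor $w_1$ and a nonneighbor $w_0$ in $W^+$. Then $u_0\,w_1\,d'\,u_1\,w_0$ is a $P_5$. $\Diamond$

\smallskip
Hence $D$ is the only $K_2$-component of $L$, since otherwise $D$ could copy the colors of another one. If $U^+$ is stable, we can choose the coloring above with $U^+\mapsto3$, and finish with $D\mapsto\{4,5\}$ and $L\sm D\mapsto5$. So $U^+$ contains an edge, and likewise $W^+$ does. With indices modulo $5$, let
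\[S_0=\{1,2\}\cup(W\sm W^+),\quad S_1=\{3,4\}\cup(U\sm U^+),\quad S_2=W^+,\quad S_3=L,\quad S_4=U^+.\]
By \eqref{cross} and \ref{Lcomplete}, each set $S_{i-1}\cup S_{i+1}$ is complete to an edge of $S_i$, and so is sparse. Give one end of each edge of $S_i$ the color $i+2$, and all other vertices of $S_i$ the color $i$, modulo $5$. This is a $5$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{prime}
$G$ has no module.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{nostable}, we can choose $K$ so that $\{3,4\}$ is a twin pair. Let $W=B_{34}$. Then $H=A_1\cup A_2\cup B_{12}\cup W\cup L$ and $|W|\ge2$. By Lemma~\ref{twotwins}, $A\ne\es$.

\begin{claim}\label{Ltwin}
$L$ is stable and complete to $A\cup W$. If $L\ne\es$, then $A_1$ or $A_2$ is empty.
\end{claim}
\noindent{\it Proof of \ref{Ltwin}}. Let $D$ be a component of $L$; then $|D|\le2$. If $N(D)\subseteq B_{12}$, then $D$ can copy colors from $\{1,2\}$. So $D$ has a neighbor in $A\cup W$, and by (T) the sets $D,A_1,A_2,W$ are pairwise complete. Since $|W|\ge2$, there is no triangle in $D\cup A$ by (O3). The claim follows. $\Diamond$

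\smallskip
Suppose that $W$ is stable. If $L\ne\es$, say with $A_2=\es$, then $G-N(1)=\{1\}\cup W\cup L$ is bipartite, and $\chi(G)\le3+2$. So $L=\es$, and the components of $A_1$ and $A_2$ are single vertices or twin pairs. These twin pairs are pairwise anticomplete by Lemma~\ref{twotwins}, and each has at most one neighbor in $B_{12}$ by (O3). Color $W\mapsto1$ and $B_{12}\mapsto\{3,4\}$. Give color $2$ to one vertex of each component of $A_1$, and color $5$ to one vertex of each component of $A_2$. Each remaining vertex can take color $3$ or $4$, a contradiction.

So $W$ has an edge $ww'$. By \ref{Ltwin} applied to the clique $\{3,4,w,w'\}$, any vertex anticomplete to this clique is adjacent to both $1$ and $2$. Hence each vertex of $A$ is adjacent to $w$ or $w'$, and so to both by (T1). The common neighborhood $C$ of $w,w'$ therefore includes $\{3,4\}\cup A\cup L$. By (T2), applied to the edges between $A$ and $\{w,w'\}$, the set $B_{12}\sm C$ is complete to $A$. So it is stable by (O3). Now $C\mapsto\{3,4\}$, $W\mapsto\{1,2\}$, $B_{12}\sm C\mapsto5$ is a $5$-coloring, a contradiction.
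\end{proof}

\subsection{Critical graphs with $\omega=4$ that contain no module}

We call the six sets $B_{ij}$ \emph{classes}. Two distinct classes are \emph{opposite} if their index pairs are disjoint, and they \emph{overlap} otherwise. As $G$ has no twin pair, every class overlaps a nonempty class.

\begin{lemma}\label{six}
$L$ is empty, $A$ is stable, and each $B_{ij}$ is stable and anticomplete to $A_i\cup A_j$.
\end{lemma}
\begin{proof}
By (T1) and (O3), an edge inside a class is anticomplete to all overlapping classes. Suppose that each nonempty class $B_{ij}$ is assigned a color in $K\sm\{i,j\}$, so that classes with the same color are anticomplete. Call this a \emph{good assignment}. It gives a $4$-coloring of $K\cup B$: use the assigned color on the isolated vertices of $B_{ij}$, and both colors of $K\sm\{i,j\}$ on its edges. By Hall's theorem, any four classes can be assigned distinct colors in this way.

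\begin{claim}\label{Lempty}
$L=\es$.
\end{claim}
\noindent{\it Proof of \ref{Lempty}}. By Lemma~\ref{prime}, $L$ is stable. Let $d\in L$, and recall that $N(d)\not\subseteq N(1)$. If $d$ had a nonneighbor in $A_1$, then (T) would give $N(d)\subseteq N(1)$. So, by symmetry, $d$ is complete to $A$. If $d$ has a nonneighbor in $B_{12}$, then $N(d)\subseteq A_1\cup A_2\cup B_{12}\cup B_{34}$ by (T). Then $d$ also has a nonneighbor in an overlapping class, say $B_{13}$, and the same argument leaves $N(d)\subseteq A_1$, a contradiction. Hence $N(d)=A\cup B$.

By (T1), the seven sets $A_1,\dots,A_4$, $B_{12}\cup B_{34}$, $B_{13}\cup B_{24}$, $B_{14}\cup B_{23}$ are pairwise complete. Since $|N(d)|\ge5$, at most two of them are nonempty by (O3). Every vertex of $K$ has a neighbor in $H$, and $K$ contains no twin pair, so $A=\es$. At most four classes are nonempty, and a good assignment together with $L\mapsto5$ colors $G$. $\Diamond$

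\begin{claim}\label{Astable}
$A$ is stable.
\end{claim}
\noindent{\it Proof of \ref{Astable}}. Each $A_i$ is stable by Lemma~\ref{prime}. Suppose that $a\in A_1$ and $b\in A_2$ are adjacent. By (T), the edge $ab$ is complete to $A_3\cup A_4\cup B_{13}\cup B_{14}\cup B_{23}\cup B_{24}$. If $c\in A_3$, the same argument for $ac$ and $bc$ shows that all neighbors of $4$ in $H$ are complete to the triangle $abc$. There are at least two of them, contrary to (O3). So $A_3=\es$, and likewise $A_4=\es$. By (O3), the classes $B_{13},B_{14},B_{23},B_{24}$ are stable.

By symmetry there is $w\in B_{13}$. By (T), the edge $aw$ is complete to $A_2\cup B_{12}\cup B_{14}$. By (O3), the set $B_{12}\cup B_{14}$ has at most one vertex, and it is anticomplete to $A_2$. Since $b$ is complete to $B_{14}$, we get $B_{14}=\es$. Likewise, one of $B_{23},B_{24}$ is empty. Color
\[A_1\mapsto3,\qquad A_2\cup B_{12}\mapsto5,\qquad B_{13}\mapsto4,\qquad B_{23}\cup B_{24}\mapsto1.\]
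Give the isolated vertices of $B_{34}$ color $2$, and its edges colors $1$ and $2$. This colors $G$, a contradiction. $\Diamond$

\smallskip
As $A$ can receive color $5$, there is no good assignment. In particular, at least five classes are nonempty.

Suppose that $a\in A_1$ is adjacent to $u\in B_{12}$. We may assume that there is $w\in B_{13}$. By (T), $B_{13}\cup B_{14}$ is complete to the triangle $1au$, so it equals $\{w\}$. Likewise, the edge $aw$ gives $B_{12}=\{u\}$. By (T1), a vertex of $B_{23}$ is adjacent to all or none of $a,u,w$, and by (O3) it is adjacent to none. So $B_{12}\cup B_{23}\mapsto4$, $B_{13}\mapsto2$, $B_{24}\mapsto3$, $B_{34}\mapsto1$ is a good assignment, a contradiction.

Finally, suppose that $uu'$ is an edge of $B_{12}$. It is not a twin pair, so we may assume that some other vertex $c$ is adjacent to $u$ but not to $u'$. By (T1) and the previous paragraph, $c\in B_{34}$. Let $x$ lie in an overlapping class, say $B_{13}$, so that $x$ is anticomplete to $\{u,u'\}$. If $x\sim c$, then the edge $cx$ and the vertex $u'$ violate (T2). Otherwise $u'\,u\,c\,3\,x$ is a $P_5$.
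\end{proof}

The \emph{star at $i$} is the union of the three classes whose index pair contains $i$. The \emph{face} $F_i$ is the union of the other three classes. We write
\[X=B_{12},\quad Y=B_{13},\quad Z=B_{14},\quad P=B_{23},\quad Q=B_{24},\quad R=B_{34},\]
and the letters $x,y,z,p,q,r$ denote vertices of the corresponding classes. The stars at $1,2,3,4$ are $XYZ$, $XPQ$, $YPR$, $ZQR$, and the opposite pairs are $XR$, $YQ$, $ZP$.

\begin{lemma}\label{C}
The following hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If $uv$ is an edge inside a star and $i\in K$ is adjacent to neither end, then every vertex of the star at $i$ is adjacent to $u$ or $v$. In particular, three vertices from different classes of a star never span exactly one edge.
\item Nonadjacent vertices of opposite classes have the same neighbors in the other four classes.
\item The union of two classes is $2K_2$-free.
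\item There is at most one nonadjacent pair between two opposite classes.
\item A triangle inside a star or a face has no common neighbor in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(C1) follows from (T2), (C2) from (C1), and (C3) from (T3). For (C4), two disjoint nonadjacent pairs with no further one would violate (C3). So we may assume that distinct $x,x'$ are both nonadjacent to $r$. By (C2) and Lemma~\ref{six}, their neighborhoods differ only on the stable set $R\cup A_3\cup A_4$. Then they are nested by (T3), a contradiction. For (C5), a triangle in the star at $i$ already has the common neighbor $i$. If $x$ were complete to a triangle $pqr$, then $xpq$ would have the two common neighbors $2$ and $r$. The other cases are symmetric.
\end{proof}

\begin{lemma}\label{E}
The following hold.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item There is an edge between any two classes.
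\item Every star contains a triangle.
\item Each of $Y,Z,P,Q$ has a vertex with neighbors in both $X$ and $R$.
\item No face is bipartite.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{six}, $N(A_i)\subseteq\{i\}\cup F_i$. So a $5$-coloring of $K\cup B$ extends to $G$ if each set $\{i\}\cup F_i$ misses a color. We give such a coloring whenever one of the statements fails.

(E1): Give two anticomplete classes color $5$, and the other four classes distinct colors from $K$.

(E2): If the star at $1$ has no triangle, then by (C1), (C3) and Lemma~\ref{tri} we may assume that each vertex of $Y$ is anticomplete to $X$ or to $Z$. Color $X\mapsto4$, $Z\mapsto2$, $Y\mapsto\{2,4\}$, $P\mapsto1$, $Q\mapsto3$, $R\mapsto5$.

(E3): If $P$ has no such vertex, color $X\mapsto4$, $R\mapsto1$, $P\mapsto\{1,4\}$, $Y\mapsto2$, $Q\mapsto3$, $Z\mapsto5$.

(E4): If $F_1$ is bipartite, color $F_1\mapsto\{1,5\}$, $X\mapsto3$, $Y\mapsto4$, $Z\mapsto2$.
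\end{proof}

A star is a \emph{prism} if it consists of two triangles joined by a perfect matching. For the star at $1$, with triangles $xyz$ and $x'y'z'$, the matching is $\{x'y,y'z,z'x\}$ or $\{x'z,y'x,z'y\}$.

\begin{lemma}\label{prism}
Every star is a prism or has a class with exactly one vertex.
\end{lemma}
\begin{proof}
Let $xyz$ be a triangle of the star at $1$, and suppose that each of $X,Y,Z$ has further vertices. By (C1) and (C5), each further vertex has exactly one neighbor in $\{x,y,z\}$. Call it \emph{positive} if this neighbor lies in the next class in the cyclic order $X,Y,Z$, and \emph{negative} otherwise. Consider further vertices $x'$ and $y'$. If exactly one of them is adjacent to $z$, then $x'\sim y'$ by (C1). If neither is, then $x'\not\sim y'$ by (C1). If both are, then $x'\not\sim y'$ by (C3). So further vertices of different classes are adjacent exactly when they have the same sign. By (C1), all signs agree. By (C5), each class then has just one further vertex, and the star is a prism.
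\end{proof}

Call a vertex of $B$ \emph{loose} if it has a nonneighbor in the opposite class.

\begin{lemma}\label{loose}
Some star contains a triangle whose three vertices are loose.
\end{lemma}
\begin{proof}
If no star is a prism, then by Lemma~\ref{prism} the index pairs of the one-vertex classes cover $K$. These classes then include a whole star or two opposite classes. So, up to symmetry, there are four cases.

\smallskip\noindent{\it Case 1: $X=\{x\}$, $Y=\{y\}$ and $Z=\{z\}$.}
By (E1), $xyz$ is a triangle. The face $X\cup Y\cup P$ is not bipartite, so it has a triangle $xyp$, and $p\not\sim z$ by (C5). Thus $z$ is loose, and likewise so are $x$ and $y$.

\smallskip\noindent{\it Case 2: $X=\{x\}$ and $R=\{r\}$.}
We show that this is impossible. Call the common neighbors of $x$ and $r$ \emph{central}. By (E3), each of $Y,Z,P,Q$ has a central vertex. By (C5), central vertices of overlapping classes are nonadjacent.

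Let $xyz$ and $xp'q'$ be triangles, as given by (E2). By (C5) and symmetry, $z\not\sim r$. Let $q$ and $z_0$ be central. Then $z\sim q$ by (C1), so $y\not\sim q$ by (C5), and $y$ is central by (C2). If $q'\not\sim r$, then (C1) gives $q'\sim z_0$ and $q'\not\sim z$, and the edges $zq$ and $z_0q'$ violate (C3). So $q'\sim r$, and $p'\not\sim r$ by (C5). Now $p'\sim y$ by (C1), and $p'\not\sim z$ by (C5).

Thus each of $YQ$ and $ZP$ has a nonadjacent pair, which is unique by (C4), and both pairs are complete to $x$. One of them is not complete to $r$. But the same argument with the roles of $x$ and $r$ exchanged shows that both pairs are complete to $r$, a contradiction.

\smallskip\noindent{\it Case 3: the star at $1$ is the only prism.}
By Lemma~\ref{prism}, two of $P,Q,R$ have one vertex, say $Q=\{q\}$ and $R=\{r\}$. By (E2) and (E4), there are triangles $zqr$ and $pqr$. Then $p\not\sim z$ by (C5). Let $xyz$ and $x'y'z'$ be the triangles of the prism. Exchanging $2$ and $3$ if necessary, we may take its matching to be $\{x'y,y'z,z'x\}$. By (C2), $p$ is adjacent to $x,y,y'$. By (C1) and (C5), the edges between $\{x,y\}$ and $\{q,r\}$ form a perfect matching. If it is $\{xq,yr\}$, then $x,y,z$ are loose and we are done.

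Otherwise $x\not\sim q$ and $y\not\sim r$. By (E2), there is a triangle $x'p'q$, and $y'\sim r$. Then $y'\not\sim q$ by (C5), so $y'\sim p'$ by (C2), so $p'\not\sim z'$ by (C5). The pairs $pz$ and $p'z'$ violate (C4).

\smallskip\noindent{\it Case 4: the stars at $1$ and $2$ are prisms.}
Let their triangles be $xyz$, $x'y'z'$, $xpq$ and $x'p'q'$. By (C1) and (C5), the edges between $\{y,z\}$ and $\{p,q\}$ form a perfect matching, and so do those between $\{y',z'\}$ and $\{p',q'\}$. By (C4), we may assume that the first matching is $\{yq,zp\}$. Exchanging $3$ and $4$ if necessary, we may take the matching of the first prism to be $\{x'y,y'z,z'x\}$. By (C1) applied to $xq$, we have $q\sim y'$, so $q$ is complete to $Y$. The matching of the second prism is
\[\text{(I) }\{x'p,p'q,q'x\}\qquad\text{or}\qquad\text{(II) }\{x'q,q'p,p'x\}.\]
We may assume that $q\not\sim z'$. In case (II) this follows from (C5). In case (I), exchanging $1$ and $2$ preserves all our assumptions and swaps the pairs $qz'$ and $zq'$, so it suffices to see that these are not both edges. If they are, then $z'\not\sim p$ by (C5), so $z'\not\sim q'$ by (C2), and the two edges violate (C3).

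So $q$ is anticomplete to $Z$, and the star at $4$ is not a prism. By Lemma~\ref{prism}, $R=\{r\}$. As $r$ has a neighbor in $Z$, (C1) gives $q\sim r$. Let $y^*p^*r$ be a triangle of the star at $3$. Then $q\not\sim p^*$ by (C5), so we are in case (II) and $p^*=p'$. If $y^*=y$, then $y\not\sim q'$ by (C5), and so $q'\sim x$ by (C2), contrary to (II). Hence $y^*=y'$. Now (C5) gives $y'\not\sim q'$, $z'\not\sim p'$ and $x'\not\sim r$. So $x',y',z'$ are loose.
\end{proof}

\begin{theorem}\label{w4}
No critical graph has clique number $4$.
\end{theorem}
\begin{proof}
By Lemma~\ref{loose}, we may assume that there are a triangle $xyz$ and vertices $r\not\sim x$, $q\not\sim y$, $p\not\sim z$. By (C2), all other pairs among these six vertices are adjacent. Together with $K$ they induce a copy $G_0$ of $L(K_5)$: the vertex $i\in K$ is the edge $0i$, and the chosen vertex of $B_{ij}$ is the edge $ij$. A vertex $a\in A_1$ would be adjacent to $p$ or $q$ by (T2), say to $p$, and then the edge $ap$ and the vertex $z$ would violate (T2). So $A=\es$ by symmetry.

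All of this applies to each of the five $K_4$'s of $G_0$. Hence every vertex $v\notin G_0$ has exactly two neighbors in each of them. In other words, its neighbors in $G_0$ are the edges of a $5$-cycle $\Gamma_v$ of $K_5$, which we call a \emph{pentagon}. If $\Gamma_u$ and $\Gamma_v$ share two consecutive edges, then $u$ and $v$ lie in the same class for one of the five cliques, so $u\not\sim v$. If they share no edge at some vertex of $K_5$, then $u$ and $v$ lie in opposite classes, so $u\sim v$ by (C4).

The twelve pentagons form six complementary pairs, and two orbits of size six under even permutations. Given a pentagon $\Gamma$, the other orbit consists of its complement and the five pentagons obtained by transposing two consecutive vertices. Each of these five shares two consecutive edges with $\Gamma$. Their complements are the other members of the orbit of $\Gamma$, and each shares with $\Gamma$ exactly two edges, which are disjoint. Consequently:
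\begin{itemize}
\item vertices with distinct pentagons in the same orbit are adjacent;
\item vertices with equal pentagons, or with non-complementary pentagons in different orbits, are nonadjacent.
\end{itemize}

Suppose that all six complementary pairs occur, and choose one vertex for each pair. These six vertices form at most two cliques, which are anticomplete. Suppose that one clique has four vertices. Their pentagons have pairwise intersections of total size $12>10$, so some vertex of $G_0$ is adjacent to three of the four, contrary to (O3). So we have two anticomplete edges $uu'$ and $vv'$. The sets $\Gamma_u\triangle\Gamma_{u'}$ and $\Gamma_v\triangle\Gamma_{v'}$ each contain six of the ten edges of $K_5$. A common element induces a $P_5$ with $u,u',v,v'$, a contradiction.

Hence we can label $K_5$ by $\mathbb Z_5$ so that no $\Gamma_v$ is $(0,1,2,3,4)$ or its complement. Color the vertex $ab$ of $G_0$ with $a+b\in\mathbb Z_5$. The remaining ten pentagons are the translates of $\Gamma=(0,1,3,2,4)$ and of its complement $\overline\Gamma$. The edges of $\Gamma$ have colors in $\{0,1,4\}$, and those of $\overline\Gamma$ have colors in $\{0,2,3\}$. Give $v$ the color $2j+2$ if $\Gamma_v=\Gamma+j$, and the color $2j+4$ if $\Gamma_v=\overline\Gamma+j$. No neighbor of $v$ in $G_0$ has this color. Two vertices outside $G_0$ with the same color have equal pentagons, or have pentagons $\Gamma+j$ and $\overline\Gamma+(j-1)$, so they are nonadjacent. Thus $G$ is $5$-colorable, a contradiction.
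\end{proof}

\section{$(P_\ell,K_t-e)$-free graphs}\label{long}

\subsection{Properties of the graphs $\T_n$}

The graph $\T_n$ forces some vertex to see every color on a stable set, in the spirit of Zykov's construction \cite{Zy}. The tree structure keeps its induced paths short.

\begin{lemma}\label{Tn}
For $n\ge3$, the graph $\T_n$ is $(P_9,K_4-e)$-free, contains $nP_8$, and has $\chi(\T_n)>\omega(\T_n)=n$.
\end{lemma}
\begin{proof}
Each $z_\sigma$ has a stable neighborhood, so every triangle lies in one of the pairwise anticomplete cliques $\{y_{\tau1},\dots,y_{\tau n}\}$. Hence $\T_n$ is $(K_4-e)$-free and has clique number $n$. In an $n$-coloring, each of these cliques uses every color. We can then build $\sigma$ letter by letter so that the $y$-vertex of its prefix of length $j$ has color $j$, and no color is left for $z_\sigma$.

Suppose that an induced path has three $z$-vertices, and let $z_\sigma$ be the middle one of three successive ones. Let $y_\alpha$ and $y_\beta$ be its neighbors on the path, with $|\alpha|<|\beta|$. The next $z$-vertex beyond $y_\beta$ has a neighbor in the clique of $y_\beta$, so its word begins with $\alpha$. It is thus adjacent to $y_\alpha$, a contradiction. So an induced path has at most two $z$-vertices, and at most three stretches of at most two $y$-vertices each. Hence $\T_n$ is $P_9$-free.

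For $i\in[n]$, let $\sigma$ and $\sigma'$ begin with $i11$ and $i21$. Then $y_{i12}\,y_{i11}\,z_\sigma\,y_{i1}\,y_{i2}\,z_{\sigma'}\,y_{i21}\,y_{i22}$ is a $P_8$, and these $n$ paths are pairwise anticomplete.
\end{proof}

\subsection{Structure of $(P_\ell,K_t-e)$-free graphs}

Fix $\ell,t\ge4$, and let $s=t-3$. The first lemma records the path argument of Gy\'arf\'as \cite{Gy} as a decomposition. Roots have depth $1$.

\begin{lemma}\label{bags}
Every $P_k$-free graph has a partition into \emph{bags} $V_x$, indexed by the nodes of a rooted forest of depth less than $k$, and vertices $v_x$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $V_x\subseteq N[v_x]$, and $v_x\in V_x$ only if $x$ is a root.
\item Two bags are anticomplete unless one node is an ancestor of the other.
\item Let $Q$ be a clique in which every vertex outside $Q$ has at most $s$ neighbors. If $|Q|>ks$, then there is a node $x$ with $v_x\in Q$ and $|Q\sm V_x|\le ks$.
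\end{enumerate}
\end{lemma}
\begin{proof}
For each component, create a root $x$, let $C_x$ be the component, and choose $v_x\in C_x$. Given a node $x$, let $V_x=C_x\cap N[v_x]$. For each component of $C_x\sm V_x$, create a child $x'$, let $C_{x'}$ be that component, and choose $v_{x'}\in V_x$ with a neighbor in $C_{x'}$. The vertices $v_x$ along a path from a root form an induced path, which bounds the depth. Properties (i) and (ii) are clear.

For (iii), the bags meeting $Q$ lie along one path from a root. A bag with $v_x\notin Q$ has at most $s$ vertices of $Q$. If $v_x\in Q$, then no bag below $x$ meets $Q$, so at most one bag meeting $Q$ is of this kind.
\end{proof}

\begin{lemma}\label{delete}
For every $c$ there is $\ell'$ with the following property. If each vertex of a $P_\ell$-free graph $G$ selects at most $c$ incident edges, and the selected edges are deleted, then the resulting graph is $P_{\ell'}$-free.
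\end{lemma}
\begin{proof}
Let $W$ be the vertex set of an induced path of the new graph. Any $m$ vertices of $W$ span at most $(c+1)m$ edges of $G$. So $G[W]$ has no $K_{2c+3,2c+3}$ subgraph, and Theorem~\ref{kD} bounds $|W|$.
\end{proof}

\begin{lemma}\label{structure}
There is $c=c(\ell,t)$ such that the vertex set of every $(P_\ell,K_t-e)$-free graph $G$ has a partition into a set $R$ and cliques $Q_1,\dots,Q_p$, with maximal cliques $K^i\supseteq Q_i$ of $G$, satisfying:
\begin{enumerate}[label=(\roman*)]
\item $\chi(R)\le c$, and $|K^i\sm Q_i|\le c$ for all $i$;
\item $Q_i$ has neighbors in at most $c$ of the cliques $Q_1,\dots,Q_{i-1}$;
\item for $j<i$, each vertex of $Q_i$ has at most $s$ neighbors in $Q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $V(G)$ can be partitioned into at most $h=\ell^{t-3}$ \emph{layers}, each of which is $P_3$-free. This is trivial for $t=3$. For larger $t$, apply Lemma~\ref{bags} and put the vertices $v_x$ of the roots into one layer. The other vertices in the bags of a given depth induce a $(K_{t-1}-e)$-free graph, to which induction applies.

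The components of the layers are cliques, which we call \emph{parts}. A part with more than $s$ vertices is \emph{large}. By (O4), a large part lies in a unique maximal clique. For a maximal clique $K$, its \emph{core} $K^\circ$ is the union of the large parts contained in $K$. Distinct cores are disjoint. The clique $K$ meets at most $h$ parts, and by (O4) it includes every part with which it shares more than $s$ vertices. So $|K\sm K^\circ|\le hs$.

Obtain $G'$ by deleting, for every $K$, the edges between $K^\circ$ and $K\sm K^\circ$. By Lemma~\ref{delete}, $G'$ is $P_{\ell'}$-free for some $\ell'=\ell'(\ell,t)$. In $G'$, each core is a clique in which every outside vertex has at most $s$ neighbors. Apply Lemma~\ref{bags} to $G'$. For each core $K^\circ$ with more than $\ell's$ vertices, take the node $x$ given by (iii), and let $Q_K=K^\circ\cap V_x$. Different cores give different nodes.

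Form an auxiliary graph on the sets $Q_K$, joining two of them if $G$ has an edge between them. If this edge is in $G'$, orient from the descendant to the ancestor. Otherwise one set is $Q_K$ and the other meets $K\sm K^\circ$, and we orient away from $Q_K$. All out-degrees are at most $\Delta=\ell'+hs$, so the auxiliary graph is $2\Delta$-degenerate. Order the sets as $Q_1,\dots,Q_p$, with maximal cliques $K^1,\dots,K^p$, so that each has at most $2\Delta$ earlier neighbors.

Remove from $Q_i$ all vertices lying in some $K^j$ with $j<i$. By (O4), at most $2\Delta s$ vertices are removed from each $Q_i$, and (iii) now holds. Let $R$ consist of the vertices in no $Q_i$. Each part has at most $(\ell'+2\Delta)s$ vertices in $R$, so $\chi(R)\le h(\ell'+2\Delta)s$. Also $|K^i\sm Q_i|\le(h+\ell'+2\Delta)s$. The lemma follows.
\end{proof}

For the rest of this section, fix $G$ and a partition as in Lemma~\ref{structure}. Split each $Q_i$ into $s+1$ numbered \emph{blocks} whose sizes differ by at most one. By (O4), every vertex outside $K^i$ is anticomplete to some block of $Q_i$; the same pigeonhole argument is applied to a maximum clique in \cite{WY}. A set $X\subseteq R$ is \emph{$a$-thin for $Q_i$} if some block of $Q_i$ has at most $a$ vertices with a neighbor in $X\sm K^i$. Subsets of $a$-thin sets are $a$-thin.

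\begin{lemma}\label{extend}
For all $m,a\ge0$ there is $k_0=k_0(\ell,t,m,a)$ with the following property. If $R'\subseteq R$ is a union of $m$ stable sets, each $a$-thin for every $Q_i$, then $\chi(R'\cup Q_1\cup\dots\cup Q_p)\le\max\{k_0,\omega(G)\}$.
\end{lemma}
\begin{proof}
Let $f=m+cs$, $k_0=f+(s+1)(f+a+cs)$ and $k=\max\{k_0,\omega(G)\}$. Color $R'$ using one color for each of the $m$ sets. We color $Q_1,\dots,Q_p$ in order with colors from $[k]$. When we reach $Q_i$, each of its vertices has a list of at least $k-f$ available colors, by Lemma~\ref{structure}(ii) and (iii). It suffices to check Hall's condition for a set $W\subseteq Q_i$ with $|W|>k-f$. As $|Q_i|\le k$, we have $|Q_i\sm W|<f$.

At least $k-|K^i\sm Q_i|\ge|Q_i|$ colors have not been used on $K^i$. Let $\gamma$ be one of them. In the earlier cliques, at most $c$ vertices of color $\gamma$ have neighbors in $Q_i$, and each has at most $s$ such neighbors by (O4). The vertices of color $\gamma$ in $R'$ form an $a$-thin set disjoint from $K^i$. So $\gamma$ is available for at least
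\[\lfloor(k-f)/(s+1)\rfloor-a-cs\ge f\]
vertices of $Q_i$, and hence for a vertex of $W$. Thus the lists of $W$ contain at least $|Q_i|\ge|W|$ colors.
\end{proof}

\subsection{$(P_\ell,K_t-e,\T_n)$-free graphs}

\begin{lemma}\label{thin}
There is $a=a(\ell,t,n)$ with the following property. Suppose that $G$ is $\T_n$-free, $S\subseteq R$ is stable, and $\mathcal Q$ is a family of pairwise anticomplete cliques $Q_i$. Then $S$ can be partitioned into at most $a$ sets, each $a$-thin for every member of $\mathcal Q$.
\end{lemma}
\begin{proof}
Call $(S,\mathcal Q)$ \emph{$a$-tame} if it has such a partition. Obtain $J$ from $G[S\cup\bigcup\mathcal Q]$ by deleting the edges between $Q_i$ and $K^i\sm Q_i$, for each $Q_i\in\mathcal Q$. By Lemma~\ref{delete}, $J$ is $P_{\ell'}$-free for some $\ell'=\ell'(\ell,t)$. In $J$, each vertex of $S$ has at most $s$ neighbors in each $Q\in\mathcal Q$, and so it \emph{misses} (is anticomplete to) some block of $Q$.

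For $b\ge2$ and $d\ge0$, a \emph{$(b,d)$-tree} in $(S,\mathcal Q)$ consists of the following, indexed by words over $[b]$:
\begin{itemize}
\item distinct cliques $Q_\tau\in\mathcal Q$ for $|\tau|<d$, and distinct vertices $y_{\tau1},\dots,y_{\tau b}\in Q_\tau$;
\item vertices $z_\sigma\in S$ for $|\sigma|=d$, not necessarily distinct, such that $z_\sigma y_\tau\in E(J)$ for every nonempty prefix $\tau$ of $\sigma$.
\end{itemize}

\begin{claim}\label{notree}
For some $b=b(\ell,t,n)$, there is no $(b,n)$-tree.
\end{claim}
\noindent{\it Proof of \ref{notree}}. Suppose that there is one. For each word $\tau$ with $|\tau|<n$, choose an $n$-subset $I_\tau$ of $[b]$ uniformly and independently. The empty word \emph{survives}, and $\tau i$ survives if $\tau$ survives and $i\in I_\tau$. Exactly $n^n$ words of length $n$ survive, and at most $n^n$ shorter words do. Call $(\sigma,\rho)$ \emph{bad} if $z_\sigma y_\rho\in E(G)$ and $\rho$ is not a prefix of $\sigma$. If no bad pair survives, then the surviving $z_\sigma$ are distinct, and the surviving vertices induce $\T_n$ in $G$.

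Write $\rho=\tau i$, and let $K^\tau$ be the maximal clique associated with $Q_\tau$. If $z_\sigma\notin K^\tau$, then at most $s$ values of $i$ give a bad pair. Given that $\sigma$ and $\tau$ survive, each such $i$ lies in $I_\tau$ with probability at most $n/b$. So a bad pair of this kind survives with probability at most $n^{2n}sn/b$.

A vertex of $S$ equals $z_\sigma$ for at most $s^n$ words $\sigma$, since there are at most $s$ choices for each successive letter. So for each $\tau$, at most $cs^n$ words $\sigma$ have $z_\sigma\in K^\tau$. Given that $\tau$ survives, each of them survives with probability at most $n/b$, because its last letter must still be chosen. So a bad pair of this kind survives with probability at most $n^ncs^nn/b$. For large $b$ the two bounds sum to less than $1$, and $G$ contains $\T_n$, a contradiction. $\Diamond$

\begin{claim}\label{tame}
For all $b$ and $d$ there is $a=a(\ell,t,b,d)$ such that every pair $(S,\mathcal Q)$ with no $(b,d)$-tree is $a$-tame.
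\end{claim}
\noindent{\it Proof of \ref{tame}}. We use induction on $d$. If $d=0$, then $S=\es$. Let $a_0\ge1$ work for $d-1$, and let $a_1=a_0(s+1)^{b^d}$. Call a vertex $y\in\bigcup\mathcal Q$ \emph{heavy} if $(N_J(y)\cap S,\mathcal Q)$ is not $a_1$-tame.

Let $y$ be heavy, and let $\mathcal Q_0\subseteq\mathcal Q$ have at most $b^d$ members. Then $(N_J(y)\cap S,\mathcal Q\sm\mathcal Q_0)$ is not $a_0$-tame: otherwise we could refine its partition by recording, for each vertex, a block that it misses in each member of $\mathcal Q_0$. So this pair has a $(b,d-1)$-tree. If some $Q\in\mathcal Q$ had $b$ heavy vertices, we could choose such trees for them one after another, avoiding $Q$ and all cliques already used. Together they would form a $(b,d)$-tree. Hence every member of $\mathcal Q$ has fewer than $b$ heavy vertices.

Delete the heavy vertices from $J$, and apply Lemma~\ref{bags} to what remains. For each node $x$, the pair $(V_x\cap S,\mathcal Q)$ is $a_1$-tame. Indeed, either $v_x\in S$ and $V_x\cap S\subseteq\{v_x\}$, or $v_x$ is a vertex of $\bigcup\mathcal Q$ that is not heavy. Fix a partition witnessing this, and number its sets. Label each $z\in V_x\cap S$ by:
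\begin{itemize}
\item the depth of $x$, and the number of the set containing $z$;
\item for each proper ancestor $x'$ of $x$, in order of depth, the number of a block missed by $z$ in the clique containing $v_{x'}$ (or $0$ if $v_{x'}\in S$).
\end{itemize}
There are at most $\ell'a_1(s+2)^{\ell'}$ labels. Let $X$ be the set of vertices with a given label, and let $j$ be the depth in this label. We show that $X$ is $(a_1+b+\ell's)$-thin for each $Q\in\mathcal Q$.

We may assume that $|Q|>b+\ell's$. By Lemma~\ref{bags}(iii), there is a node $x$ with $v_x\in Q$ and $|Q\sm V_x|\le b+\ell's$. Let $X'$ be the set of vertices of $X$ with a $J$-neighbor in $Q\cap V_x$. It suffices to show that $X'$ is $a_1$-thin for $Q$. If $x$ has depth at least $j$, then $X'$ lies in one bag by Lemma~\ref{bags}(ii), and so in one set of its partition. If $x$ has depth less than $j$, then $X'$ lies in bags of proper descendants of $x$, so all its vertices miss the same block of $Q$. In both cases $X'$ is $a_1$-thin for $Q$. $\Diamond$

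\smallskip
The lemma follows from \ref{notree} and \ref{tame}.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected, has no clique cut-set, and is not the complement of a bipartite graph, since such graphs are perfect. By Theorems~\ref{kA} and~\ref{kC}(a), $\omega(G)\in\{4,5\}$. So $G$ is critical, contrary to Theorems~\ref{w5} and~\ref{w4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take the partition of Lemma~\ref{structure}. Lemma~\ref{extend} with $R'=\es$ gives $\chi(G-R)\le\max\{k_0,\omega(G)\}$. As $\chi(R)\le c$, part (a) follows.

Suppose that $G$ is $\T_n$-free. Partition $R$ into $c$ stable sets. By Lemma~\ref{structure}(ii), the cliques $Q_i$ can be split greedily into $c+1$ families of pairwise anticomplete cliques. For each of the stable sets, apply Lemma~\ref{thin} with each family, and take the common refinement of the resulting partitions. This splits $R$ into at most $ca^{c+1}$ stable sets, each $a$-thin for every $Q_i$. Lemma~\ref{extend} with $R'=R$ gives part (b).
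\end{proof}

\end{document}
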